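# Short proofs for parallel depth-first search and maximal paths in restricted graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chauhan, Datta and Praveen proved parallel and logspace bounds for depth-first search (DFS) in graphs of bounded genus, single-crossing-minor-free graphs and graphs of bounded treewidth, and for maximal paths in planar graphs. We give a simpler proof of all four bounds. One algorithm handles the first two classes. It examines the graph only by computing spanning trees of reachable sets, and it improves the single-crossing bound from NC to AC¹(L). A maximal path in a planar graph is found by deleting one ear and walking around the face it leaves.

## 1. Introduction

A *DFS tree* of (G, r) is the tree produced by some run of depth-first search from r. A *maximal path* from r is a simple path starting at r that contains all neighbours of its last vertex. Genus, minors and treewidth of a digraph refer to its underlying simple graph.

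**Theorem 1** (Chauhan, Datta and Praveen [7]).

1. DFS in graphs and digraphs of bounded genus is in AC¹(UL ∩ coUL).
2. For each fixed graph H that can be drawn in the plane with at most one crossing, DFS in undirected H-minor-free graphs is in NC.
3. DFS in graphs and digraphs of bounded treewidth is in L.
4. Finding a maximal path in an undirected planar graph is in L.

### Previous work

The planar case of part 1 is due to Allender, Chauhan and Datta [3]. To my knowledge, [7] contains the only previous proofs of parts 1, 3 and 4.

Part 2 now has a second proof. DFS reduces to weighted bipartite matching [1, 2], which Chatterjee, Ghosh, Gurjar, Raj and Thierauf placed in NC in 2026 [6]. That route covers all digraphs. However, it needs both the reduction and the matching algorithm, and it does not give the bounds in parts 1, 3 and 4. We do not use it.

### What is new

| Part | Used in [7] and no longer needed | Used instead |
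|---|---|---|
| 1 | Repeated genus reduction; the Kao–Klein planar separator algorithm and its UL analysis; the reduction from DFS to separators in [3] | Exhaustive search over O(1) root paths of one tree, and a direct recursion |
| 2 | Computing a 3-clique-sum decomposition; Miller's separator algorithm; four gadget cases; a parallel two-disjoint-paths algorithm | The algorithm of part 1 |
| 3 | Lexicographic DFS and its characterisation by lexicographically first paths | An acyclicity test for DFS trees |
| 4 | Triconnected components; bridges and their spans; second-leftmost paths | One ear and one face |

The simplification is largest in parts 2 and 4. It is modest in part 3, which still uses the logspace version of Courcelle's theorem.

We prove parts 1 and 2 in a stronger form. In a tree decomposition, the *torso* of a bag B is G[B] with B ∩ B′ made into a clique for every adjacent bag B′. Let 𝒞_g be the class of graphs having a tree decomposition whose torsos all have Euler genus at most g. An *out-tree* from v is a tree, directed away from v, that spans the vertices reachable from v.

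**Theorem 2.** Fix g, and let 𝒦 be L, UL ∩ coUL or NL. Let 𝒟 be a class of digraphs, closed under induced subdigraphs, whose underlying graphs lie in 𝒞_g. If out-trees are 𝒦-computable on 𝒟, then DFS on 𝒟 is in AC¹(𝒦).

The main new argument is Lemma 6, which uses an excluded minor to bound the depth of the directed recursion. The undirected results do not need it.

### Conventions and imported results

A function with polynomially long output is *𝒦-computable* if its output bits can be decided in 𝒦. For the three classes above, such functions are closed under composition and under use as subroutines of a logspace algorithm. AC¹(𝒦) denotes uniform polynomial-size circuits of depth O(log n), with unbounded fan-in and oracle gates for 𝒦. It is contained in AC².

We treat an undirected graph as a symmetric digraph, and identify subgraphs with their vertex sets when convenient. We write R_D(X) for the set of vertices reachable from X in D, including X.

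Besides textbook graph theory, we use four results. Each is also used in [7], and none concerns DFS, separators or maximal paths.

- **(A)** In undirected graphs, components, paths and rooted spanning trees are computable in L [16, 17]. So are embeddings of planar graphs [4, 17].
- **(B)** Out-trees in digraphs of bounded genus are (UL ∩ coUL)-computable. One finds an embedding [11], assigns weights that make shortest paths unique [13], and computes those paths [18, 20].
- **(C)** For every H as in part 2 there is a w such that every H-minor-free graph is obtained by clique-sums from planar graphs and graphs of treewidth at most w [19]. We use only this existence statement.
- **(D)** For fixed k, a width-k tree decomposition of a graph of treewidth at most k is computable in L. Each fixed monadic second-order (MSO) sentence is decidable in L on structures of treewidth at most k [10].

## 2. One cycle separates

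A *bramble* is a family of nonempty vertex sets such that the union of any two members, equal or not, induces a connected graph. A *root path* in a rooted tree is the path from the root to a vertex.

The next lemma is purely existential. It is a form of the fundamental-cycle argument of Lipton and Tarjan [15] and its extension to surfaces [9, 12].

**Lemma 3.** Let G ∈ 𝒞_g be connected and let T be any rooted spanning tree of G. For every bramble in G, there are at most 2g + 4 root paths of T whose union meets every member.

*Proof.* **Case 1: G has Euler genus at most g.** We show that 2g + 3 paths suffice. We may assume G has an edge. Take a cellular embedding. Put a new vertex in each face, join it to every corner of that face, and attach it to T as a leaf. All faces are now triangles. It suffices to treat this multigraph, since a new vertex lies in no member of the bramble and can be dropped from the end of a root path.

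For a set A of faces, let ∂A be the set of edges with a face of A on exactly one side. Every vertex has even degree in ∂A, so a nonempty ∂A is not contained in T. Hence the edges outside T connect the dual graph. Choose a dual spanning tree T\* among them. By Euler's formula, at most g edges belong to neither tree. Call these edges *spare*.

For a face f, let Z_f be the union of the root paths to the three corners of f and to the ends of the spare edges. Let A be a component of T\* − f. Every edge of ∂A outside T is spare or is a side of f. The even subgraph ∂A is the mod-2 sum of the fundamental cycles of these edges, so all its vertices lie in Z_f. Therefore, if a connected vertex set avoids Z_f, all faces incident with it lie in one component of T\* − f.

Suppose that each Z_f misses some member X_f of the bramble. Let f point along the edge of T\* leading towards the faces incident with X_f. A tree has fewer edges than nodes, so two adjacent faces f and f′ point at each other. Then no face is incident with both X_f and X_f′. This is impossible, since their union is connected.

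**Case 2: the general case.** The nodes whose bags meet a given member form a subtree of the decomposition tree. Any two of these subtrees intersect, so by the Helly property some bag B meets every member.

The neighbourhood of each component of G − B is a clique in the torso of B. Thus X ∩ B is connected in the torso whenever X is connected in G. In particular, the traces on B of the members form a bramble in the torso.

Give each v ∈ B its nearest proper T-ancestor in B as parent, if it has one. This parent is adjacent to v in the torso. If the root of T lies in B, it is the only vertex without a parent. Otherwise all such vertices are neighbours of the component of G − B containing the root, so they form a clique in the torso. In either case, make one of them, z, the parent of the others.

This gives a spanning tree of the torso in which each root path is contained in {z} together with a root path of T. Apply Case 1 to this tree, and add the root path of T to z. ∎

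The same trace argument shows that **graphs in 𝒞_g have no K_{h,h} minor**, for some h = h(g) ≥ 2. Indeed, K_{h,h} contracts to K_h, and the branch sets of a K_h minor form a bramble. Their traces give a K_h minor in a torso, which Euler's formula forbids for large h.

Until the end of Section 3, all digraphs belong to the class 𝒟 of Theorem 2, and "compute" means 𝒦-compute. Out-trees let us compute reachable sets, paths and strong components. The trimming and joining in the next proof is Kao's [14, 2].

**Lemma 4.** Let S be a strongly connected digraph with a vertex r and nonnegative integer vertex weights, given in unary. We can compute a directed path P from r such that every strong component of S − P has at most half the total weight.

*Proof.* Assume the total weight is positive, as otherwise P = r works. Call a vertex set *heavy* if it induces a strongly connected digraph and has more than half the weight. Call Z *blocking* if it meets every heavy set. We can test this by weighing the strong components of S − Z. Blocking sets are nonempty, because S is heavy.

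Any two heavy sets intersect, so the heavy sets form a bramble. Compute an out-tree and try all (2g + 4)-tuples of root paths. By Lemma 3, we find one whose union Z is blocking. Removing from each path the vertices of the earlier ones writes Z as a union of at most 2g + 4 disjoint directed paths.

Choose paths A and B among these, with A = B only if just one path remains. Delete vertices from the end of A for as long as Z stays blocking. Then do the same from the start of B. If a path disappears, start again with fewer paths.

Otherwise let a be the last vertex of A and b the first vertex of B. If a = b, then Z = {a} and we stop. If a ≠ b, then some heavy set meets Z only in a, and another meets Z only in b. These two sets intersect, so there is a directed path from a to b with no inner vertex in Z. Compute such a path and add it to Z. If A ≠ B, this joins two paths and we start again. If A = B, it closes a cycle and we stop.

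After at most 2g + 4 rounds, Z is a blocking directed cycle or a single blocking vertex. Let P go from r until it first meets Z, and then around Z until it contains all of Z. ∎

## 3. From separators to DFS

An *instance* is a digraph with a root that reaches every vertex. We first restrict the input to R(r).

To *split* an instance G along a directed path P from its root, list the arcs from P to G − P as e_1, e_2, …, putting arcs with later tails on P first. Assign each vertex of G − P to the first e_j whose head reaches it in G − P. The nonempty classes are the *pieces*. This operation is standard [2], and it is computable.

**Lemma 5.**

- (a) Each piece is an instance rooted at the head of its arc. The path P, these arcs, and arbitrary DFS trees of the pieces together form a DFS tree of G.
- (b) A directed walk in G − P with both ends in one piece stays in that piece.

*Proof.* No arc goes from a piece to a later piece. This gives (b), and shows that each piece is reachable from the head of its arc within the piece.

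Run a DFS that first follows P. While backtracking it examines e_1, e_2, … in order. When it examines the arc of a piece, the visited vertices are exactly those of P and of the earlier pieces. It therefore performs a DFS of that piece, and any such DFS is allowed. ∎

**The undirected case of Theorem 2 is now immediate.** The pieces are the components of G − P, so Lemma 4 with unit weights halves the instance. Split all current instances in parallel for O(log n) rounds.

In a digraph, a piece can be large even though its strong components are small. We show that this cannot persist: h consecutive failures to shrink would produce a K_{h,h} minor. Put

δ = 1 / (2^{h+1} h³).

**Lemma 6.** Given an instance with n vertices, we can compute O(h) successive splits after which every remaining instance has at most (1 − δ)n vertices.

*Proof.* Call an instance *large* if it has more than (1 − δ)n vertices. At any time at most one instance is large. For i = 1, 2, …, perform the following two steps, stopping as soon as no instance is large.

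**Descend.** In the large instance D, choose v to minimise |R_D(v)| subject to |R_D(v)| > δn. Take a path from the root to v, and let s be its first vertex in R_D(v). Then R_D(s) = R_D(v). Let G_i be the instance on this set, rooted at s.

If s is the root of D, then G_i = D. Otherwise split D along the part of the path before s, listing the path's arc into s first. The first piece is G_i, and no other piece is large.

Let S_i be the strong component of s in G_i. By the choice of v,

> (1) a vertex of G_i reaches more than δn vertices in G_i if and only if it lies in S_i.

**Cut.** Compute an out-tree of G_i from s. For y ∈ G_i, let u_i(y) be the last vertex in S_i on the root path to y. Let F_i(y) be the part of that path after u_i(y), which is empty if y ∈ S_i. Define Y_1 = G_1 and, for i > 1,

Y_i = { y ∈ Y_{i−1} ∩ G_i : u_{i−1}(y) ∉ S_i }.

For each y ∈ Y_i, put one unit of weight on u_i(y). Apply Lemma 4 to S_i to get a path P_i from s, and split G_i along P_i.

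It suffices to show that G_1, …, G_{h+1} cannot all be large. Suppose they are.

*Many vertices survive.* We have G_{i+1} ⊆ G_i − P_i, so (1) gives S_{i+1} ⊆ S_i − P_i. By Lemma 4, at most half of the y ∈ Y_i have u_i(y) ∈ S_{i+1}. Fewer than δn vertices lie outside G_{i+1}. Hence |Y_{i+1}| ≥ |Y_i|/2 − δn. By induction, Y = Y_{h+1} satisfies

|Y| ≥ (2^{−h} − 2δ)n = 2(h³ − 1)δn.

For y ∈ Y, let B(y) = F_1(y) ∪ … ∪ F_h(y). We have y ∉ S_2, since otherwise u_1(y) = y ∈ S_2. So F_2(y) is nonempty. Every nonempty F_i(y) ends at y, so B(y) contains y and is connected in the underlying graph.

*Links to the paths.* We claim that for y ∈ Y and i ≤ h there is a path K_i(y) in the underlying graph, joining u = u_i(y) to P_i, such that

> (2) K_i(y) ⊆ S_i − S_{i+1}, and the set K_i(y) ∩ G_{i+1} reaches at most δn vertices in G_{i+1}.

If u ∈ P_i, take the trivial path. Otherwise take shortest directed paths in S_i from P_i to u and from u to P_i. Now G_{i+1} is a subset of one piece of G_i − P_i and is closed under reachability in that piece. By Lemma 5(b), a directed walk in G_i − P_i with both ends in G_{i+1} stays in G_{i+1}. This gives two cases.

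- If u ∉ G_{i+1}, one of the two paths avoids G_{i+1}. Take that path.
- If u ∈ G_{i+1}, take the path leaving u. Its vertices in G_{i+1} lie in R_{G_{i+1}}(u). Since u ∉ S_{i+1}, this set avoids S_{i+1} and has at most δn vertices, by (1).

*Choosing independent vertices.* Define the *shadow* of y ∈ Y as the union, over i ≤ h, of

R_{G_i}(F_i(y)) and R_{G_{i+1}}(K_i(y) ∩ G_{i+1}).

It contains y. By (1), applied to the first vertex of F_i(y), and by (2), it has at most 2hδn vertices.

Choose h elements of Y independently and uniformly. The probability that one lies in the shadow of another is at most

h(h − 1) · 2hδn / |Y| ≤ (h³ − h²)/(h³ − 1) < 1.

So we can fix h vertices of Y, necessarily distinct, none in the shadow of another. Let y ≠ y′ be two of them. Every vertex of F_j(y′) reaches y′ in G_j. This has three consequences.

- **B(y) and B(y′) are disjoint.** If F_i(y) met F_j(y′), say with i ≤ j, then y′ would lie in the shadow of y.
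- **K_i(y) avoids B(y′).** For j ≤ i, the path F_j(y′) avoids S_j ⊇ S_i. For j > i it lies in G_{i+1}, and meeting K_i(y) would put y′ in the shadow of y.
- **P_i avoids B(y′).** Again, F_j(y′) either avoids S_i or lies in G_{i+1}.

*The minor.* From the underlying graph on S_i − S_{i+1}, delete the h chosen sets B(y). Let A_i be the component containing P_i. The sets A_1, …, A_h and the h sets B(y) are connected and pairwise disjoint.

Follow K_i(y) from P_i towards u_i(y). It stays in A_i until it meets B(y). If it never meets B(y), it ends at u_i(y) ≠ y, which is adjacent to the first vertex of F_i(y). Either way, A_i is adjacent to B(y). This is a K_{h,h} minor, a contradiction. ∎

Only Descend and Cut are executed. The links, shadows and random choice belong to the analysis.

**Proof of Theorem 2.** In each round, apply Lemma 6 to all current instances in parallel, and record the tree arcs given by Lemma 5(a). The instances are vertex-disjoint, so the state has polynomial size. A round is a composition of constantly many 𝒦-computable functions. After O(log n) rounds no instance remains, and the recorded arcs form a DFS tree. ∎

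**Proof of Theorem 1, parts 1 and 2.** Part 1 follows from Theorem 2 and (B), using the decomposition with a single bag.

For part 2, note that 𝒞_g is closed under clique-sums, since every clique lies in a bag. It contains all planar graphs. It also contains all graphs of treewidth at most w once g is at least the Euler genus of K_{w+1}. By (C), it contains all H-minor-free graphs for some g = g(H). Theorem 2 and (A) give the bound AC¹(L) ⊆ NC. ∎

Breadth-first out-trees are NL-computable in every digraph. So Theorem 2 also places DFS in *directed* single-crossing-minor-free graphs in AC¹(NL).

## 4. Bounded treewidth

We show that being a DFS tree is MSO-definable, and then output the first arc set with this property.

Let X be an out-tree from r. For distinct siblings a and b in X, write a → b if some arc of G goes from the subtree of a to the subtree of b.

**Lemma 7.** X is a DFS tree if and only if the relation → is acyclic.

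*Proof.* In a DFS, a → b forces b to be visited before a, so → is acyclic.

Conversely, order each set of siblings so that b precedes a whenever a → b, and traverse X in that order. Every out-neighbour of a vertex is an ancestor, a descendant, or a vertex of a subtree traversed earlier. So the traversal backtracks from a vertex only when all its out-neighbours have been visited. It is therefore a run of DFS. ∎

**Proof of Theorem 1, part 3.** Represent G as a structure with universe V ∪ E, with head and tail relations and with r marked. MSO can express the transitive closure of a definable relation. By Lemma 7, a fixed MSO formula φ(X) therefore says that the arc set X is a DFS tree from r.

To single out one such X, we order the arcs while keeping the treewidth bounded. This device is known [8] and is also used in [7]. Here is a proof.

Compute a tree decomposition by (D). For each arc e = uv, attach a new leaf with bag {u, v, e} to a node whose bag contains u and v. Walk around the tree in logspace, and number the arcs e_1, …, e_m in the order their leaves appear. Add the successor relation {(e_i, e_{i+1})} to the structure.

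To bound the new treewidth, split nodes into copies of degree at most three, preserving the cyclic order of the leaves. Add e_i to every bag on the walk from its leaf to the leaf of e_{i+1}. The walk visits each node at most three times, so each bag gains at most three elements. The result is a bounded-width decomposition of the new structure.

The order of the arcs is now MSO-definable. Say that X *precedes* X′ if the first arc of their symmetric difference lies in X. This linearly orders the arc sets. Hence the MSO formula

∃X [ φ(X) ∧ e ∈ X ∧ ¬∃X′ ( φ(X′) ∧ X′ precedes X ) ]

holds exactly for the arcs e of one DFS tree. Mark each arc in turn, evaluate the formula by (D), and output the arcs that satisfy it. ∎

## 5. Maximal paths in planar graphs

The following lemma is a variant of Whitney's ear decomposition.

**Lemma 8.** Let G be 2-connected and not a cycle, and let r be a vertex. There is a path Q avoiding r such that G − Q is 2-connected, and either Q is a single vertex or all its vertices have degree two in G.

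*Proof.* A shortest cycle through r is induced, so it does not span G. We can therefore choose a maximal proper subset U of V(G) that contains r and induces a 2-connected graph.

An *ear* is a path with distinct ends in U and a nonempty interior outside U. Since G is 2-connected, there is an ear a q_1 … q_m b. Adding the interior of an ear to U preserves 2-connectivity. By maximality, every ear has interior V(G) − U.

Take Q = q_1 … q_m, and suppose m ≥ 2. A chord of Q would give an ear with smaller interior. So would an edge q_i x with x ∈ U, if i < m and x ≠ a, or if i > 1 and x ≠ b. This leaves only q_1 a and q_m b as edges from Q to U. Thus every q_i has degree two. ∎

**Proof of Theorem 1, part 4.** We may assume G is connected and has an edge. As in [5, 7], we first pass to an end block. Choose a vertex c, possibly r, and a component K of G − c with r ∉ K, so that |K| is minimum.

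The graph B = G[K ∪ {c}] has no cut vertex. The vertex c is not one, since K is connected. If x ∈ K were one, a component of B − x avoiding c would be a component of G − x smaller than K and avoiding r.

A path from r to c avoids K. Following it by a maximal path of B from c gives a maximal path of G, since that path ends in K. So we may replace (G, r) by (B, c).

If G is now an edge or a cycle, traverse it. Otherwise find Q as in Lemma 8 by exhaustive search. A candidate is a single vertex, or a path of degree-two vertices specified by its first edge and its length. We test 2-connectivity of G − Q by deleting each vertex in turn.

Embed G in the plane and delete Q. Since Q is connected, it lay within one face of G − Q. Since G − Q is 2-connected, that face is bounded by a cycle. So by tracing the faces of G − Q we find a cycle C containing N(Q), the set of neighbours of Q outside Q. Output the following path.

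1. Go from r, within G − Q, until first meeting C.
2. Follow C, stopping as soon as all of N(Q) has been visited.
3. The current vertex is adjacent to an end of Q. Step to that end and traverse Q.

The path is simple, ends in Q, and contains Q ∪ N(Q). It is therefore maximal. By (A), each of the constantly many stages is computable in logspace. ∎

This completes the proof of Theorem 1.
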